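# Dynamic Connectivity of Disks in Near-Square-Root Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study connectivity in the intersection graph of $n$ planar disks of arbitrary radii under insertions and deletions. A query asks whether two disks are connected, or how many connected components there are. The best known update time is $O(n^{7/8+\varepsilon})$, due to Chan and Huang.

We determine the exponent of this problem, assuming the Online Matrix-Vector (OMv) conjecture. For disks given by $b$-bit integers, we present a data structure with $n^{1/2+\varepsilon}b^{O(1)}$ amortized expected update time and $O(1)$ query time. Under OMv, no data structure achieves $O(n^{1/2-\varepsilon})$ time per operation, even if $b=O(\log n)$ and the only query is whether the graph is connected.

## 1 Introduction

A recurring task in computational geometry and in databases is to maintain a relation that is too large to write down. The objects are stored explicitly, but the related pairs are only implied by a geometric predicate, and one update may create or destroy linearly many of them. For many predicates, range searching lets us list or count these pairs efficiently. Maintaining the transitive closure of the relation is much less well understood.

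We consider this question for intersecting disks. For a set $S$ of closed disks in the plane, let $G(S)$ be the graph on $S$ in which two disks are adjacent if they meet. An *update* inserts or deletes a disk. A *pair query* asks whether two given disks lie in the same component of $G(S)$, and a *global query* asks for the number of components. The radii may differ greatly, so one large disk can merge almost all components and its deletion can separate them again.

### 1.1 Previous results

**Geometric connectivity.** The study of dynamic connectivity for geometric objects began with Chan [8] and Afshani and Chan [1], who treated axis-parallel objects. For disks, Chan, Pătraşcu and Roditty [11] obtained $O(n^{20/21+\varepsilon})$ update time and $O(n^{1/7+\varepsilon})$ time per pair query. Chan and Huang [10] improved these bounds to $O(n^{7/8+\varepsilon})$ and $O(1)$, and also supported global queries. Theirs is the work closest to ours. We know of no better published bound for unrestricted radii.

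**Restricted disk graphs.** Baumann et al. [4] achieve polylogarithmic amortized time for unit disks, and for arbitrary disks under deletions only. If the radii lie in $[1,\Psi]$, they obtain $O(\Psi\log^4 n)$ update time. De Berg et al. [6] recently reduced the space in this setting, with update time still linear in $\Psi$. For $b$-bit inputs, $\Psi$ can be about $2^b$.

**Similarity joins.** Agarwal, Hu, Sintos and Yang [2] maintain the close pairs between two dynamic point sets. They represent these pairs as bicliques at the canonical nodes of a range tree or partition tree. A node stores only a count for the other side of its biclique, and a range query recovers this count when needed. This representation is our starting point. Their paper does not consider connectivity.

**Conditional lower bounds.** The OMv conjecture [14] states that, for any $\delta>0$, no randomized algorithm multiplies an $N\times N$ Boolean matrix by $N$ vectors, given online, in $O(N^{3-\delta})$ total time. Dallant and Iacono [12] derived from it $n^{1/2-o(1)}$ bounds for several geometric marking and measure problems.

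### 1.2 Our results

Table 1 compares our bounds with earlier ones.

| Source | Input | Queries | Update time | Query time |
|---|---|---|---|---|
| [11] | real | pair | $O(n^{20/21+\varepsilon})$ | $O(n^{1/7+\varepsilon})$ |
| [10] | real | pair, global | $O(n^{7/8+\varepsilon})$ | $O(1)$ |
| [4] | radii in $[1,\Psi]$ | pair | $O(\Psi\log^4n)$ | $O(\log n/\log\log n)$ |
| Theorem 10 | $b$-bit | pair, global | $n^{1/2+\varepsilon}b^{O(1)}$ | $O(1)$ |

*Table 1: Fully dynamic connectivity of disks. Update times are amortized, and expected in the last two rows. The exponent of $b$ depends on $\varepsilon$.*

**Upper bound.** For $b=n^{o(1)}$, the update time is $O(n^{1/2+\varepsilon})$ for every fixed $\varepsilon>0$. The answers are always correct, and randomness affects only the update time and the space.

**Lower bound.** Under OMv, the exponent $1/2$ is optimal for any structure that answers global queries (Theorem 11).

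**Scope.** Arithmetic on reals has unit cost, as usual. Unlike the bounds of [10, 11], ours depends on the precision of the input. Our lower bound does not apply to structures that answer only pair queries.

**High-level framework.** As in [1, 8, 10, 11], we work in phases, each consisting of $\sqrt n$ updates. Disks present at the start of a phase are *old*, and those inserted during it are *new*. The components formed by the surviving old disks are called *clusters*. What must be maintained is the join between clusters and new disks. Following [2], we keep only counts for this join, at the nodes of a partition tree, and recompute them by range queries.

A cluster has unbounded description size, so partition trees do not apply to it directly. Section 3 therefore simplifies both sides of the join. New disks are cut into pieces, few of which belong to any large quadtree cell. Each cluster is replaced by four points, learned online, which witness all but near-linearly many of the intersections we need. Section 4 joins these points with the pieces, and Section 5 derives connectivity from the join.

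## 2 Clusters and Cells

Fix an integer $a\ge2$. At the start of a phase, let $\rho\ge2$ be the least integer such that $n:=\rho^{2a^3}$ is at least the number of disks. This overestimates that number by at most a constant factor. Put
$$r=\rho^a,\qquad R=r^a,\qquad\text{so that }\sqrt n=R^a .$$
The notation $\tilde O$ hides a factor $(b\log n)^{O(1)}$, whose exponent may depend on $a$. The notation $O^*$ also hides a factor $R^{O(1)}$, whose exponent does **not** depend on $a$. Our goal is $O^*(n)$ expected time per phase. Since the answers do not depend on our random choices, we may regard the update sequence as fixed in advance.

Identical disks are stored once, with a multiplicity. Coordinates and radii are integers of absolute value less than $U=2^b$, and radii are positive. Two disjoint disks are then more than $1/(5U)$ apart. We enlarge every radius by $\eta=1/(16U)$. The graph is unchanged, and the centers of intersecting disks $d,t$ are now at distance at most $\operatorname{rad}(d)+\operatorname{rad}(t)-2\eta$.

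We use two known data structures.

* A graph can be maintained under edge updates and connectivity queries in $O(\log^2n)$ amortized time per operation [15]. The Euler-tour trees of this structure also give the size of a component and list its vertices.
* A set of disks or points can be maintained in $O(\log^4n)$ amortized expected time per update, so that we can test in $O(\log^2n)$ time whether a given disk meets one of them [16, 18]. We call this a *detector*.

### 2.1 Clusters under deletions

We identify a cluster with the union of its disks. The initial clusters are born *clean*. When an old disk is deleted, its cluster falls into parts. The largest part, if any, inherits the cluster's name and is *dirty* for the rest of the phase; ties are broken by a fixed rule. The other parts are born as clean clusters. Thus a clean cluster never changes, and at most $\sqrt n$ clusters are dirty.

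A cluster has *class* $m$, a power of two, if it is born with at least $m$ and fewer than $2m$ disks. Take any two clusters, each as it was at birth. They are either disjoint, or one is contained in the other and has at most half as many disks. Hence **the clusters born in class $m$ during a phase are pairwise disjoint**, and there are at most $n/m$ of them.

The next lemma adapts the deletion-only technique of [4].

**Lemma 1.** *The clusters can be maintained in $\tilde O(n)$ expected time per phase, together with a detector for each cluster and a pointer from each old disk to its cluster.*

*Proof.* Order the old disks by radius, and also fix a random permutation of them. Draw six $60^\circ$ cones around the center of each disk $d$. In each cone, consider the surviving disks that meet $d$, are centered in the cone, and follow $d$ in radius order. Join $d$ to the one that comes first in the permutation.

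Any two such disks $d',d''$ meet. Indeed, if the center of $d'$ is the farther one from the apex, the two centers are at distance at most $\operatorname{rad}(d')+\operatorname{rad}(d)\le\operatorname{rad}(d')+\operatorname{rad}(d'')$. By downward induction on the radius order, the components of our sparse graph are the clusters.

A range tree on radius, two cone coordinates and the permutation, with detectors at its last level, finds each neighbor in $\tilde O(1)$ time and supports deletions. Each choice of neighbor changes $O(\log n)$ times in expectation. We store the sparse graph using [15]. After deleting $d$, we find the parts from the former neighbors of $d$, and move all but the largest into new detectors. Each disk moves $O(\log n)$ times. ∎

**Lemma 2.** *Let $\Delta$ be a disk of radius $\ell$. Among the clusters born in class $m$, only $O(\min\{m,n/m\})=O(\sqrt n)$ meet $\Delta$ and have diameter at least $\ell/50$.*

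*Proof.* Let $C$ be such a cluster, $p\in C\cap\Delta$, and $\ell'=\ell/100$. Take a shortest chain of disks of $C$ from $p$ to a point at distance at least $\ell'$ from $p$. All its disks except the last lie within distance $\ell'$ of $p$. If the last has diameter more than $\ell'$, replace it by a subdisk of diameter $\ell'$ that comes within distance $\ell'$ of $p$.

We now have fewer than $2m$ disks whose diameters sum to at least $\ell'$. Nonconsecutive ones are disjoint. By Cauchy–Schwarz they cover area $\Omega(\ell^2/m)$, all within distance $2\ell$ of the center of $\Delta$. The clusters are disjoint, so there are $O(m)$ of them. ∎

### 2.2 Quadtree cells

**Boxes.** We use three shifted quadtrees [7], with half-open squares. Their roots have side $32U$ and lower-left corners $-(2U+32Uj/3)(1,1)$, for $j=0,1,2$. Only squares of side at least $1/16$ occur, so there are $\beta=O(b)$ scales.

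For a clean cluster $C$, let $s$ be the power of two with $3\operatorname{diam}C<s\le6\operatorname{diam}C$. The three grids of side $s$ are offset by multiples of $s/3$. Each coordinate range of $C$ therefore contains a line of at most one grid, and some grid has a square $Q_C\supseteq C$. We call $Q_C$ the *box* of $C$ and assign $C$ to that quadtree. By Lemma 2, a square is the box of $O(m)$ clusters of class $m$.

**Cells.** For $0\le i\le a^3$, the *cells of rank $i$* in a quadtree are the maximal squares that fully contain at most $n/\rho^i$ of the initial disks. The cells of each rank tile the root, and together they form a tree. A square occurring at several ranks gives a different cell at each.

A cell of rank $i$ has fewer than $\rho^{i'}$ subsquares per scale that contain more than $n/\rho^{i+i'}$ disks. It therefore has $O(b\rho^{i'})$ descendants of rank $i+i'$. In particular there are $O(b\sqrt n)$ cells, and they can be computed in $\tilde O(n)$ time.

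A cell is *main* if its rank is a multiple of $a^2$. Main cells of rank $a^3$ are *bottom* cells, and the other main cells are *upper* cells. A clean cluster $C$ is *inside* a cell $z$ of its quadtree if $Q_C\subseteq z$.

**Arcs.** Let $t$ be a disk, and let $Q$ be a square of side at most $\operatorname{rad}(t)/8$ whose closure meets $\partial t$. Rotate by a multiple of $90^\circ$ so that the outer normal at a common point is within $45^\circ$ of the upward direction. Then
$$t\cap Q=\{(x,y)\in Q: y\le f_t(x)\},$$
where $f_t$ is 2-Lipschitz over the $x$-range of $Q$. Its graph lies on $\partial t$ and is called the *arc* of $t$. We fix one such rotation and call it the *type* of $t$ for $Q$. There are four types.

## 3 Simplifying the Two Sides of the Join

### 3.1 New disks as pieces

Fix one quadtree. A *piece* is a pair $(t,z)$, where $t$ is a live (undeleted) new disk and $z$ is a main cell. It stands for the set $t\cap z$. We want the pieces to cover the union of the new disks, with few pieces on each upper cell and few changes over time. To achieve this, we stop subdividing a disk once it is needed in too many places. This is similar in spirit to the pruning in Chan's dynamic convex hull structure [9].

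**Data structure.** Cut each new disk $t$ into $O(1)$ *caps* $t\cap Q$, using the squares $Q$ of side in $(\operatorname{rad}(t)/16,\operatorname{rad}(t)/8]$. If the closure of $Q$ avoids $\partial t$, the cap has no arc and receives an arbitrary type. By the logarithmic method [5], we keep the new disks in $O(\log n)$ *batches*. A batch undergoes only deletions, and each disk enters $O(\log n)$ batches. We treat each batch and each type separately.

A cap with square $Q$ is *small* for a cell $z$ if $Q\subsetneq z$. It *passes* $z$ if $z\subseteq Q$ and its arc meets the closure of $z$. A passing cap is *exposed* in $z$ if there is an $x$ in the $x$-range of $z$ at which

* its arc is highest among the live caps passing $z$, with ties broken by a fixed order, and
* its arc is not below the bottom side of $z$.

Let $D(z)$ be the set of live caps that are small for $z$ or exposed in $z$. Deleting other caps never removes a cap from $D(z)$.

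The root is *open*. A child of an open cell $z$ is *covered* if some cap of $D(z)$ contains it, and *open* otherwise.

**Lemma 3.** *If $z'$ is an open child of $z$, then $D(z')\subseteq D(z)$. Moreover, every point of an open cell $z'$ that lies in a live cap lies in a cap of $D(z')$.*

*Proof.* Let $\kappa\in D(z')$ not be small for $z$. Then $\kappa$ passes $z$ and is exposed in $z'$, say at $x$. Let $\kappa^*$ be highest at $x$ among the caps passing $z$, so that $\kappa^*\in D(z)$. If $\kappa^*\ne\kappa$, then $\kappa^*$ does not pass $z'$. Its arc thus runs above $z'$, so it contains $z'$, a contradiction.

The second claim holds at the root, where all caps are small. By induction, a point $p\in z'$ of a live cap lies in some $\kappa\in D(z)$. If $\kappa$ is small for $z'$, we are done. Otherwise $\kappa$ passes $z'$, because it contains $p$ but not all of $z'$. The highest passing cap at the abscissa of $p$ is then exposed and contains $p$. ∎

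In particular, $D(z')$ can be computed from $D(z)$ in near-linear time, by taking an upper envelope of circular arcs.

**Update.** Each cap accumulates cells called its *stops*, which it keeps until it is deleted or its batch is dissolved. After every update we visit the open cells $z$ from the top down, compute $D(z)$, and do the following.

1. *Examine* each $\kappa\in D(z)$ that has no stop at $z$ or above. If $z$ is a bottom cell, make it a stop of $\kappa$. Otherwise record the open children $z'$ with $\kappa\in D(z')$. If more than $12\beta$ distinct children have so far been recorded for $(\kappa,z)$, make $z$ a stop of $\kappa$.
2. For each covered child $z'$, check whether it is contained in a live cap with a stop at $z$ or above. If not, choose a cap of $D(z)$ containing $z'$ and make $z$ a stop of that cap.

A stop at $z$ of a cap of $t$ produces the pieces $(t,z')$, where $z'$ ranges over the descendants of $z$ at the next main rank. If $z$ is itself main, it produces just $(t,z)$. Pieces from different stops are considered distinct.

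**Lemma 4.** *A cell $z$ that is not a bottom cell is a stop of $\tilde O(\rho^6)$ live caps.*

*Proof.* Fix a batch and a type, and let $k=O(b\rho)$ be the number of children of $z$. Step 2 accounts for at most one live cap per child.

A cap stopped by step 1 is exposed in more than $12\beta$ children, since a cap that is small for one child is disjoint from the others. For each of these children, fix an abscissa at which the cap is exposed. The vertical sides of all children of $z$ define at most $2k$ half-open slabs. A child spans every slab that meets its $x$-range. As the arc is 2-Lipschitz, it meets the closures of at most six squares per scale that span a given slab. The chosen abscissae therefore lie in at least three slabs. Label the cap by three pairs (child, slab) with distinct slabs.

Suppose two caps have the same label. In each of the three slabs, each arc is somewhere at least as high as the other, so the arcs have a common point there. The two circles share three points and hence coincide. But two caps of one disk have disjoint squares and cannot pass the same child. So the labels are distinct, and there are at most $(2k^2)^3$ of them. ∎

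**Correctness and complexity.** Let $p$ lie in a live cap, and follow the cells containing $p$ downward from the root. If we reach a covered cell, step 2 ensures that some cap containing $p$ has a stop on this path. If we reach an open bottom cell, Lemma 3 and step 1 ensure the same. Hence some piece contains $p$.

A cap is examined at no more than $12\beta$ children of any cell during its lifetime. The tree has depth $a^3$, so the cap is examined at $\tilde O(1)$ cells, and these include all its stops. Each stop produces $O(bR)$ pieces. Finally, each member of $D(z)$ is examined at $z$ or has a stop at $z$ or above. With Lemma 4 this gives $\sum_z|D(z)|=O^*(\sqrt n)$, summed over the open cells. We have proved the following.

**Theorem 5.** *A set of pieces covering the union of the live new disks can be maintained in $O^*(\sqrt n)$ time per update. Each upper cell carries at most $K=\tilde O(\rho^6)$ pieces at any time, and each new disk produces $\tilde O(R)$ pieces during the phase.*

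### 3.2 Clusters as markers

Each clean cluster $C$ keeps four of its points, called *markers*, one for each type. A disk containing a marker certainly meets $C$. When a new disk $t$ meets $C$ but contains none of its current markers, the algorithm of Section 5 may declare the pair $(C,t)$ a *miss*. It declares each pair at most once. We now show how to move the markers so that misses are rare.

**Data structure.** Let $C$ have class $m$. A new disk $t$ meeting $C$ is *long* for $C$ if $\operatorname{rad}(t)\ge8\operatorname{side}(Q_C)$, and *short* otherwise. A long disk has a type for $Q_C$, or else it contains $Q_C$ and is never a miss.

On the boundary of each disk of $C$, fix $2^{O(b)}$ points with gaps at most $\eta$, given implicitly by a rational parametrization. Let $P$ be the set of all these points, and let $L=\lceil\log_{4/3}(8|P|)\rceil=\tilde O(1)$.

Every long disk $t$ contains a point of $P$. To see this, let $t$ meet the disk $d$ of $C$. The point of $\partial d$ closest to the center of $t$ is at distance at most $\max\{\operatorname{rad}(t)-2\eta,\operatorname{rad}(d)\}=\operatorname{rad}(t)-2\eta$ from that center, and it is within $\eta$ of a point of $P$.

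For each type we keep a budget $B$, initially 1, and a candidate set $V$, initially $P$.

**Update.** Each type proceeds in *rounds*. A round begins by drawing the marker uniformly from $V$, and ends after $B$ misses by long disks of this type. We then pick one of these $B$ disks uniformly, say $t$, and replace $V$ by $V\cap t$.

Rounds are grouped into *stages*. A stage ends when $V$ becomes empty or $L$ rounds have been completed. We then double $B$ and reset $V$ to $P$.

No round with $B>\sqrt n$ can end, so the markers of $C$ move $\tilde O(1)$ times in all. The set $V$ consists of $O(L)$ index intervals per circle, so a move takes $\tilde O(m)$ time.

**Theorem 6.** *The expected number of misses in a phase is $\tilde O(n)$.*

*Proof.* If $t$ is short for $C$, then $\operatorname{diam}C\ge\operatorname{rad}(t)/48$. By Lemma 2, each of the at most $\sqrt n$ new disks is short for $\tilde O(\sqrt n)$ clusters. It remains to count misses by long disks.

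Fix $C$ and a type. Let $T$ be the set of all new disks of the phase, past and future, that are long for $C$ and have this type. Two of them *cross* if $f_t-f_{t'}$ takes both signs over the $x$-range of $Q_C$. Let $X$ be the number of crossing pairs, and put $M(p)=\{t\in T:p\notin t\}$ for $p\in P$. None of these objects depends on our random choices.

*The sets $M(p)$ are almost nested.* Each disk of $M(p)\setminus M(p')$ crosses each disk of $M(p')\setminus M(p)$. Therefore
$$|M(p')|\ge|M(p)|\quad\Longrightarrow\quad|M(p)\setminus M(p')|\le\sqrt X. \tag{1}$$

*Some $p^*\in P$ has $|M(p^*)|\le3\sqrt X$.* This is trivial if $|T|\le\sqrt X$. Otherwise sort $T$ by increasing integral of $f_t$. Among the first $\lfloor\sqrt X\rfloor+1$ disks, some disk $t$ crosses at most $2\sqrt X$ others. Take $p^*\in P\cap t$. A disk avoiding $p^*$ has its arc strictly below that of $t$ somewhere. It therefore crosses $t$ or precedes $t$.

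*A stage with $B\ge24L\sqrt X$ ends with probability at most $1/4$.* Consider a round with marker $p$. If it ends, its $B$ misses are distinct members of $M(p)$. By (1), each $p'\in V$ with $|M(p')|\ge|M(p)|$ survives with probability at most $\sqrt X/B\le1/4$. As $p$ is uniform in $V$, the expected number of other points $p'\in V$ is at most $|V|/2$.

Count $|V|$ as zero after a round that never ends. Then the expectation of $|V|$ shrinks by a factor $3/4$ per round. So the probability of completing $L$ rounds with $V\neq\emptyset$ is at most $(3/4)^L|P|\le1/8$. On the other hand, $V$ becomes empty only if $p^*$ is discarded, which has probability at most $3L\sqrt X/B\le1/8$.

A stage has at most $LB$ misses. Summing a geometric series, the expected number of misses for $C$ and this type is $O(L+L^2\sqrt X)$.

Finally, we sum over the clusters of class $m$ and the four types. A crossing pair yields an intersection point of two distinct circles in $5Q_C$, the concentric square with five times the side. The pairs of new disks have at most $n$ such intersection points, counted with multiplicity. Each lies in $5Q$ for $O(b)$ squares $Q$, and each square is the box of $O(m)$ clusters. Thus $\sum X=O(bmn)$. The sum has at most $4n/m$ terms, so Cauchy–Schwarz gives $\sum\sqrt X=O(n\sqrt b)$. There are $O(\log n)$ classes. ∎

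## 4 Join of Clusters and Pieces

A piece $(t,z)$ *holds* a clean cluster $C$ if $z$ is an upper cell, $C$ is inside $z$, and $t$ contains a marker of $C$. A cluster is inside at most $a$ upper cells, so the pieces holding it can be listed in $O^*(1)$ time. One piece, however, may hold almost all clusters, so we maintain this relation implicitly. Each cluster also carries a *flag*, which Section 5 will set.

**Partitions that respect cells.** A disk *splits* a point set if it contains some but not all of its points. We need a variant of the partition theorem [3, 19] in which the groups respect given squares. Its proof follows Matoušek's reweighting argument.

We use the $\varepsilon$-net theorem [13] in the following form. In a weighted set system of bounded VC-dimension, a random sample of size $s$ meets every set of relative weight at least $c_0(1+\log s)/s$ with probability at least $1/2$, for a constant $c_0$. Below, samples are checked by brute force and redrawn if necessary.

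**Lemma 7.** *Let $g\geq 1$ and $k\ge2$ be integers, and let $Y$ be a set of at most $gk^2$ points lying in at most $k$ disjoint axis-parallel squares. In $|Y|k^{O(1)}$ expected time we can partition $Y$ into groups such that:*

1. *each group lies in one square and has at most $g$ points;*
2. *each square has at most one group with fewer than $g$ points;*
3. *every disk allowed as an input splits $O(k\log^2k)$ groups.*

*Proof.* Map the disk with center $o$ and radius $\sigma$ to the point $(o,|o|^2-\sigma^2)\in\mathbb R^3$. The disk contains $p$ exactly when the affine function $\phi_p(o,\zeta)=|p|^2-2p\cdot o+\zeta$ is nonpositive at that point.

Sample $O(k^2\log k)$ of the planes $\phi_p=0$, $p\in Y$, and triangulate their arrangement within a box containing the images of all allowed disks. We may assume that each relatively open simplex is crossed by at most $g$ of the planes. Let $\Gamma$ be the set of the $k^{O(1)}$ vertices. For $\gamma\in\Gamma$, the zero set of $p\mapsto\phi_p(\gamma)$ is a circle, a point, or empty. Say that $\gamma$ *cuts* a planar region if the sign of this function is not constant on it. Give each $\gamma$ weight 1.

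Let $\ell$ be the number of ungrouped points divided by $g$, rounded down, and let $c$ be a large constant. While $\ell\ge ck$, do the following. Sample $s=\lfloor\ell/(ck)\rfloor\le k$ members of $\Gamma$ by weight, and form the vertical decomposition of their zero sets inside each square. There are $O(s^2+ks)$ faces of all dimensions, which is at most $\ell$. We may assume that each face is cut by an $O(k\log k/\ell)$ fraction of the weight. Some face contains $g$ ungrouped points. Make these a group, and double the weight of each $\gamma$ cutting that face.

The final total weight is at most
$$|\Gamma|\prod_{\ell\le k^2}\bigl(1+O(k\log k/\ell)\bigr)=2^{O(k\log^2k)}.$$
So each $\gamma$ cuts $O(k\log^2k)$ of the chosen faces. Group the remaining points arbitrarily within their squares, subject to properties 1 and 2. This adds $O(k)$ groups.

Now let the image of a disk $t$ lie in the simplex $\Delta$. Consider a group whose face is cut by no vertex of $\Delta$. All its functions $\phi_p$ have the same sign vector on these vertices. If $t$ splits the group, this vector contains both a positive and a negative sign, and so all $g$ planes of the group cross $\Delta$. There is at most one such group. Since $\Delta$ has at most four vertices, property 3 follows. ∎

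**Data structure.** Fix a quadtree and a class $m$. By the logarithmic method, the corresponding clean clusters are kept in $O(\log n)$ trees. Each tree is built on a fixed set of clusters with fixed markers, and then undergoes only deletions. We describe one tree. Put
$$h=a^2,\qquad w_j=\sqrt n/r^j,\qquad g_j=\lceil w_j^2/m\rceil .$$

A node $u$ of depth $j\le h$ has a cell $z_u$ of rank $aj$ and a set $S_u$ of at most $g_j$ clusters inside $z_u$. The root has all the clusters. At depth $h$ we have $g_h=1$, and the single cluster *stays* at $u$. At depth $j<h$, the clusters that are inside no cell of rank $a(j+1)$ stay at $u$.

The other clusters are partitioned in four alternative ways. The $i$-th partition applies Lemma 7 to their $i$-th markers, with $g=g_{j+1}$, $k=\Theta(br)$, and the cells of rank $a(j+1)$ in $z_u$ as the squares. Every group of every partition becomes a child of $u$, so $u$ has $\tilde O(r^2)$ children.

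The tree has three properties.

* **(F1)** Each cluster belongs to at most $4^j$ nodes of depth $j$, hence to $O(1)$ nodes.
* **(F2)** Only $\tilde O(rw_j)$ clusters stay at a node of depth $j$. This is clear for $j=h$. Otherwise their boxes are among the $O(br)$ subsquares of $z_u$ with more than $n/r^{j+1}$ initial disks. Their number is thus at most $\min\{g_j,O(brm)\}$, and $\min\{g_j,m\}=O(w_j)$.
* **(F3)** Only $O(r^j)$ nodes of depth $j$ share a cell. Indeed, at most $n/(mr^j)$ clusters are inside the cell, so by (F1) at most $4^jr^j$ of these nodes have exactly $g_j$ clusters. Each parent contributes at most four smaller nodes, and all the parents share a cell. The claim follows by induction.

At each node we store nearest- and farthest-point Voronoi diagrams of its four marker sets. They decide in $O(\log n)$ time whether a disk contains, avoids or splits such a set. These tests always refer to the sets at construction time.

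We also store a balanced binary tree over $S_u$, with a detector for the disks of the clusters below each of its vertices. It lists the undeleted clusters of $S_u$ that meet a given disk, in $\tilde O(1)$ time plus $\tilde O(1)$ per cluster.

**Descents.** Let $E$ be a set of disks. The *index* of a node is the least $i$ such that some disk of $E$ splits its $i$-th marker set. If there is no such $i$, the node is *settled*. An *$E$-descent* moves from a node of index $i$ to the children in its $i$-th partition, and from a settled node to those in its first partition.

**Lemma 8.** *An $E$-descent reaches $\tilde O\bigl(r^6(|E|r)^d\bigr)$ unsettled nodes at its $d$-th step.*

*Proof.* Children of a settled node are settled, and the index never decreases along a path. A path to an unsettled node thus has at most three steps that increase the index. There are $O(1)$ ways to place these steps, and $\tilde O(r^2)$ choices at each. At every other step, the child is a group of the $i$-th partition whose $i$-th markers are split. By Lemma 7 there are $\tilde O(|E|r)$ such children. ∎

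**Summaries.** Call a node *main* if its depth is a multiple of $a$, that is, if its cell is main. For a main node $u$ and $C\in S_u$, let $\Pi_u(C)$ be the set of pieces that hold $C$ and lie on $z_u$ or its descendants. The *summary* of $u$ consists of the following counts over the undeleted clusters of $S_u$:

* for each set $F$ of at most two pieces, the number $c_u(F)$ of clusters with $F\subseteq\Pi_u(C)$;
* the number $e_u$ of unflagged clusters with $\Pi_u(C)=\emptyset$.

Only nonzero counts are stored. If $u$ has depth $j$, there are $O(bw_j)$ cells below $z_u$. Two pieces holding a common cluster lie on nested cells. The summary therefore has size $O^*(w_j)$.

**Lemma 9.** *Given the summaries of its proper main descendants, the summary of a main node of depth $j$ can be computed in $O^*(w_j)$ time.*

*Proof.* We solve a more general problem. Given a set $E$ of pieces on proper ancestors of $z_u$, compute the summary of $u$ with each $\Pi_u(C)$ enlarged by the pieces of $E$ that hold $C$. At depth $h$ this takes $O^*(1)$ time.

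Otherwise, add the pieces on $z_u$ to $E$, so that $|E|\le aK$. Run $a$ steps of the descent for the disks of $E$. It visits $\tilde O(R^2)$ nodes. Each cluster of $S_u$ stays at one node along the way or belongs to exactly one final node. We treat the staying clusters individually, which takes $O^*(w_j)$ time by (F2).

Suppose a final node $v$ is settled. Then each piece of $E$ holds all or none of $S_v$. Let $E_v$ be the set of those that hold all. The contribution of $v$ to the count for $F$ is $c_v(F\setminus E)$ if $F\cap E\subseteq E_v$, and zero otherwise. Its contribution to $e_u$ is $e_v$ if $E_v=\emptyset$, and zero otherwise.

At unsettled final nodes we recurse with $E$. By Lemma 8, and since $K^a=\tilde O(r^6)$, there are $\tilde O(r^{12}R)$ of them. The running time satisfies
$$\tau(j)\le O^*(w_j)+\tilde O(r^{12}R)\,\tau(j+a).$$
We have $w_{j+a}=w_j/R$, and the recursion has depth at most $a$. Hence $\tau(j)=O^*(r^{12a}w_j)=O^*(R^{12}w_j)=O^*(w_j)$. ∎

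**Update.** Suppose a piece on an upper cell $z$ is added or removed. We recompute, from the bottom up, the summaries of all nodes whose cell is $z$ or a main ancestor of $z$. By (F3) and Lemma 9, each depth $j$ costs $O(r^j)\cdot O^*(w_j)=O^*(\sqrt n)$.

For an added piece $(t,z)$, we also run a $\{t\}$-descent from each node with cell $z$, stopping at settled nodes. If $t$ contains a whole marker set of a settled node, we *tag* the node with the piece. Otherwise $t$ contains none of the node's markers, and we *report* those of its clusters that meet $t$. Clusters staying at unsettled nodes are tested, and tagged or reported, individually.

By Lemma 8, (F2) and (F3), this takes $O^*(\sqrt n)$ time plus $\tilde O(1)$ per reported cluster. Tags are erased when their piece is removed. A piece holds $C$ exactly when it tags $C$ or one of the $O(1)$ nodes of $C$.

By (F1), deleting a cluster or changing its flag alters $O^*(1)$ counts. To build a tree on $s$ clusters, we construct the nodes, add the clusters to the summaries one at a time, and create the tags by running the descents of the existing pieces without reporting. This takes $O^*(sm)$ expected time.

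Over all trees, we can therefore perform the following operations.

* **(J1)** Insert or delete a clean cluster of class $m$ in $O^*(m)$ amortized expected time, and change a flag in $O^*(1)$ time.
* **(J2)** Add or remove a piece $(t,z)$ on an upper cell in $O^*(\sqrt n)$ time. When adding it, report the clusters inside $z$ that meet $t$ and have no marker in $t$, in $\tilde O(1)$ time each.
* **(J3)** Read from the roots, in $O^*(\sqrt n)$ time, all pairs of pieces that hold a common cluster, and the number of unflagged clean clusters held by no piece.
* **(J4)** Find a piece holding a given cluster, if there is one, in $O(1)$ time.

## 5 Connectivity of Disks

**Data structure.** We maintain the clusters, the pieces of all three quadtrees, the markers, and the join of Section 4. Some intersecting pairs of a cluster $C$ and a new disk $t$ are also stored explicitly, as *links*. A link lasts until $t$ is deleted or $C$ loses a disk. A clean cluster is flagged when it has a link.

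For a main cell $z$, let $\Lambda(z)$ be the set of clean clusters $C$ of its quadtree such that either

* $z\subsetneq Q_C$ and $C$ meets the disk circumscribing $z$, or
* $z$ is a bottom cell and $C$ is inside $z$.

Only $\tilde O(\sqrt n)$ clusters ever enter $\Lambda(z)$. For the first kind this is Lemma 2. For the second, $z$ contains at most $\sqrt n$ old disks, and each belongs to $O(\log n)$ clusters over time.

We create a link between an intersecting pair $C,t$ whenever it has none and one of the following applies.

* **(L1)** $C$ is dirty.
* **(L2)** There is a piece $(t,z)$ with $C\in\Lambda(z)$.
* **(L3)** There is a piece $(t,z)$ on an upper cell, $C$ is inside $z$, and $t$ contains no marker of $C$. In this case we declare $(C,t)$ a miss.

Finally, we use [15] to maintain a graph $H$ on the live new disks and the linked clusters. Its edges are the links, together with an edge $tt'$ between new disks whenever

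* **(E1)** $t$ meets $t'$; or
* **(E2)** a piece of $t$ and a piece of $t'$ hold a common cluster; or
* **(E3)** a piece of $t'$ holds a cluster linked to $t$.

For (E3), we keep a detector for each new disk $t$ and upper cell $z$. It stores the markers of the clean clusters inside $z$ that are linked to $t$. A piece $(t',z)$ yields the edge $tt'$ exactly when $t'$ contains one of these markers.

**Update.** An inserted disk is tested against all new disks and all dirty clusters. When a new disk is deleted, its links and edges are removed. In both cases we update the pieces, processing removals before additions. Each added piece $(t,z)$ is tested against $\Lambda(z)$. If $z$ is upper, we also apply (J2), enforce (L3) on the reported clusters, and query the at most $\sqrt n$ detectors of $z$.

When an old disk is deleted, its cluster loses its links and, if it was clean, leaves the join and the sets $\Lambda(z)$. The dirty part is then tested against all new disks.

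A newly born cluster $C$ is added to the appropriate sets $\Lambda(z)$. We find these by searching from the root through the cells that are nested with $Q_C$ and whose circumscribed disks meet $C$. The search is complete because circumscribed disks of nested squares are nested. We test $C$ against the pieces of the main cells found, enforce (L2) and (L3), and insert $C$ into the join.

A miss may move a marker of $C$. In that case we remove $C$ from the join and enforce (L3) again on its at most $aK$ relevant pieces, repeating until no marker moves. We then reinsert $C$. Whenever a link or a marker changes, we update the affected detectors and query them again for the pieces on their cells.

At the end of the update, we replace all (E2) edges using (J3), and label each new disk with its component in $H$.

**Query.** A cluster is *attached* to $t$ if it is linked to $t$ or held by a piece of $t$. We represent an old disk by the label of any new disk to which its cluster is attached, or by the cluster itself if there is none. A new disk is represented by its own label. By (J4), representatives are found in $O(1)$ time, and a pair query compares them.

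The number of components is the sum of three quantities: the number of distinct labels, the number of unlinked dirty clusters, and the count from (J3). We compute it after each update.

**Correctness analysis.** Every edge of $H$ and every attachment joins objects that are connected in $G(S)$. Conversely, all new disks attached to one cluster are connected in $H$, through links and the edges (E2) and (E3). In view of (E1), it suffices to show the following: if a cluster $C$ meets a new disk $t$, then $C$ is attached to a new disk that meets $t$.

For dirty $C$ this is (L1). For clean $C$, take $p\in C\cap t$. By Theorem 5, the quadtree of $C$ has a piece $(t',z)$ with $p\in t'\cap z$, so $t'$ meets both $C$ and $t$. The squares $Q_C$ and $z$ share $p$ and are therefore nested. If $z\subsetneq Q_C$ or $z$ is a bottom cell, then $C\in\Lambda(z)$, and (L2) links $C$ to $t'$. Otherwise $C$ is inside the upper cell $z$. Then the piece holds $C$, or (L3) links $C$ to $t'$.

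**Complexity analysis.** A phase has $O^*(\sqrt n)$ pieces. Rule (L1) needs $O(n)$ tests, and rule (L2) needs $\tilde O(\sqrt n)$ tests per piece. Rule (L3) declares each pair at most once, so by Theorem 6 it creates $\tilde O(n)$ links in expectation. The expected number of links is thus $O^*(n)$.

Each piece costs $O^*(\sqrt n)$ time, apart from reporting. A cluster reported for $(t,z)$ is linked to $t$ afterwards, so each link accounts for $\tilde O(R)$ reports. The markers of a cluster move $\tilde O(1)$ times, so each link causes $O^*(1)$ operations on detectors, flags and $H$.

For the same reason, a cluster of class $m$ costs $O^*(m)$ time in the join, which sums to $O^*(n)$. Its search through the cells costs $O^*(1)$, plus $O^*(1)$ for each set $\Lambda(z)$ it enters or each non-main cell for which it satisfies the first condition defining $\Lambda$. By Lemma 2 and the bound on $\Lambda(z)$, these charges total $O^*(\sqrt n)$ per cell, hence $O^*(n)$.

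The remaining work is $O^*(\sqrt n)$ per update, together with Lemma 1. A phase, including its initialization, therefore takes $O^*(n)$ expected time. Since $R=n^{1/(2a)}$, a sufficiently large $a$ gives our main result.

**Theorem 10.** *For every $\varepsilon>0$ there is a constant $c$ with the following property. A set of $n$ disks with $b$-bit integer centers and radii can be preprocessed in $O(n^{1+\varepsilon}b^c)$ expected time and space, and updated in $O(n^{1/2+\varepsilon}b^c)$ amortized expected time, so that pair queries and global queries take $O(1)$ worst-case time.*

**Lower bound.** We adapt the range-marking reduction of Dallant and Iacono [12]. Let $A$ be an $N\times N$ Boolean matrix. For each entry $A_{ij}=1$, place a unit disk at $(10j,100Ni)$. These disks are pairwise disjoint.

For $0\le i\le N$, let $Z_i$ be the disk of radius $20N$ centered at $(0,100Ni)$. It contains the unit disks of row $i$ and meets no other unit disk. The disk $Z_0$ is always present. Given a vector $v$, we use $O(N)$ updates to ensure that, for $i\ge1$, the disk $Z_i$ is present exactly when $v_i=0$.

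To test column $j$, insert two disks of radius $W=10^4N^4$, centered at $(10j\pm(W+5),0)$. They avoid the unit disks of column $j$. For $0\le y\le100N^2$ we have $W-\sqrt{W^2-y^2}\le1$. So they cover all points of $[0,20N]\times[0,100N^2]$ with $|x-10j|\ge6$. Each of them meets every $Z_i$, and every unit disk outside column $j$ meets one of them.

The graph is therefore disconnected exactly when $v_i=A_{ij}=1$ for some $i$. After the query we delete the two disks. This computes $v^{\mathsf T}A$ with $O(N)$ operations on $O(N^2)$ disks, with $b=O(\log N)$.

Suppose each operation took $O(n^{1/2-\delta})$ amortized time after polynomial preprocessing, where $0<\delta\le1/2$. Cut an $N_0\times N_0$ matrix into blocks of side $N=N_0^\gamma$, and build one structure per block. Then $N_0$ online products take total time
$$(N_0/N)^2\cdot O\bigl(N^{O(1)}+N_0N^{2-2\delta}\bigr)=O\bigl(N_0^{3-2\gamma\delta}\bigr)$$
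for a small enough constant $\gamma>0$, contrary to the OMv conjecture.

**Theorem 11.** *Assume the OMv conjecture, and let $\delta>0$. No data structure with polynomial preprocessing time can maintain whether the intersection graph of $n$ disks is connected in $O(n^{1/2-\delta})$ amortized expected time per update and query. This holds even for $O(\log n)$-bit integer centers and radii.*
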